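# Minimax Estimation of System Inertia and Damping Using One Observed Frequency Transient

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

System inertia is commonly estimated from the slope of a frequency record after a generator outage. Inter-area oscillations, damping and governor action all distort that slope. This letter determines the smallest worst-case error attainable for a linearized network whose size, topology and individual machine parameters are unknown. Let $\Omega$ bound the swing-mode frequencies from below, $\alpha$ bound the damping rates, and $\beta$ measure the uncertainty in governor response. When controls are slow relative to the swing modes and noise is small, the optimal relative error in inertia is asymptotic to $\beta\ln^2(\alpha\Omega/\beta)/(\pi^2\Omega^2)$. An explicit filter attains this value and estimates damping optimally as well. Pairs of stable networks with identical transients show that no method can do better.

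**Index Terms -** System Inertia, Damping, Frequency Excursion, Inter-Area Oscillation, Minimax Estimation

## I. INTRODUCTION

Aggregate models of frequency response need a value for the total inertia $M$. Generator outages provide one, because the initial decline of the center-of-inertia frequency is inversely proportional to $M$. A meter, however, reads a local frequency. Its record is dominated at first by machines swinging against each other, and later by damping and governors.

Inoue *et al.* [2] fitted a polynomial to the transient. Chassin *et al.* [1] used the largest slope after a 0.5 Hz filter and related $M$ to load for 167 events in the Western Electricity Coordinating Council (WECC) system. They attributed about 4.8% error to instruments and reporting. They also proposed better slope estimation, and joint estimation of inertia and damping, as ways to improve accuracy.

Later studies used slopes over fixed windows [3], [4] or the inflection points of a local record [5]. Schiffer *et al.* [6] and Susanto *et al.* [7] fitted aggregate models, but they require measurements of generator power. Susanto *et al.* also showed that slope estimates depend strongly on window length and polynomial order. A recent comparison of algorithms is given in [8]. We know of no earlier worst-case error bound for the single-record problem on an unknown heterogeneous network, and of no matching limit on accuracy.

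This letter supplies both, with equal leading constants. The results are analytical, and no field data are reanalyzed.

## II. METHODOLOGY

The single-machine relation of [1] is replaced by the linearized swing equations of a reduced network. After a loss $\Delta P>0$ at $t=0$, the frequency deviations satisfy

$$m_i\dot f_i+d_if_i+g_i*f_i+\sum_jL_{ij}\int_0^tf_j=-p_i\Delta P,\qquad f_i(0)=0. \tag{1}$$

Here $m_i>0$ is inertia, $d_i$ is damping, $g_i$ is the governor impulse response, and $*$ is convolution on $[0,t]$. The matrix $L$ is the symmetric Laplacian of a connected network. The quantities sought are $M=\sum m_i$ and the damping rate $d=\sum d_i/M$. The meter records

$$y(t)=-\sum_iq_if_i(t)+\frac{\Delta P}{M}n(t),\qquad |n(t)|\le\sigma,\quad 0\le t\le T. \tag{2}$$

The probability vectors $p$ and $q$ describe the locations of the outage and the meter.

The analyst knows $\Delta P$, the onset time, and the constants in the following conditions. A network that satisfies them is called *admissible*.

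1. The nonzero eigenvalues of $A=\operatorname{diag}(m_i)^{-1}L$ are at least $\Omega^2$.
2. $0\le d_i/m_i\le\alpha$.
3. $\beta_-\le g_i(t)/m_i\le\beta_+$, where $\beta_-\le0\le\beta_+$.
4. $M\sum p_i^2/m_i$ and $M\sum q_i^2/m_i$ are at most $N^2=1+\chi^2$, where $\chi>0$.

The governors may differ between machines and may have any order or delay. Define

$$\beta=\beta_+-\beta_-,\qquad \beta_0=\frac{\beta_++\beta_-}{2},\qquad \varepsilon=\frac{\sqrt\beta}{\Omega},\qquad \ell=\ln\frac{\alpha\Omega}{\beta}.$$

Limits are taken with $\chi$ and some $\kappa\in(0,1)$ fixed, and

$$\varepsilon\to0,\qquad \varepsilon^{2-\kappa}\le\alpha/\Omega\le\varepsilon/\kappa,\qquad \sigma\Omega=o(\varepsilon^2\ell^2). \tag{3}$$

Thus $\ell$ has the order of $\ln(1/\varepsilon)$. Unless $\Omega$ is displayed, time is measured in units of $1/\Omega$, so that $\Omega=1$ and $\beta=\varepsilon^2$.

The map $\zeta=\arctan s$ sends the plane cut along $\{i\omega:|\omega|\ge1\}$ onto the strip $|\operatorname{Re}\zeta|<\pi/2$. For $0<\delta<1/4$ and $k\ge1$, put

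$$W(s)=(1+s^2)^{-2}e^{k(\delta\zeta^2-\zeta)},$$

$$\varphi(t)=\frac1{2\pi i}\int_{-i}^{i}W(s)e^{st}ds=\frac1\pi\int_0^\infty\cosh^2\!\eta\;e^{-\delta k\eta^2}\cos(t\tanh\eta-k\eta)\,d\eta. \tag{4}$$

The factor $e^{-k\zeta}$ is Bode's minimum-phase characteristic for a step in attenuation [9].

Extend $y$ to an odd function and compute

$$Z_j=-\int_{-T}^{T}\varphi^{(j+1)}(t)\,y(t)\,dt,\qquad j=0,1.$$

The estimates are

$$\hat d=\frac{Z_1}{Z_0}-\beta_0k,\qquad \hat M=\Delta P\,\frac{1+(\beta_0-\hat d^{\,2})k^2/2}{Z_0+kZ_1}. \tag{5}$$

The filter removes the swing modes and measures the slope and curvature of the remaining trend at time $k$. Equation (5) then extrapolates the slope back to the onset.

## III. RESULTS

**Theorem.** *Assume (3).*

*(a) Fix $\delta$, and set $k=\ell/(\pi/2-4\delta)$ and $\tau=k/\Omega$. There is a constant $K=K(\delta,\kappa)$ such that (5), computed with $T=K\tau$, satisfies*

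$$|\hat M/M-1|\le(1+o(1))\frac{\beta\tau^2}4,\qquad |\hat d-d|\le(1+o(1))\frac{\beta\tau}2,$$

*uniformly over admissible networks of every size and over the noise.*

*(b) There are two stable admissible networks whose noise-free records agree for all $t\ge0$. Their inertias have ratio $1+(2+o(1))\beta\ell^2/(\pi^2\Omega^2)$, and their damping rates differ by $(2+o(1))\beta\ell/(\pi\Omega)$.*

*(c) If $\Omega T\le\ln(1/\varepsilon)/41$ and $\varepsilon$ is small, every estimator of $M$ has worst-case relative error at least $\varepsilon/3$.*

An estimator returns the same answer for both networks in (b), so it errs on one of them by about half their difference. This is the standard two-point argument of optimal recovery [10]. Letting $\delta\to0$ in (a) therefore gives, whenever $\Omega T/\ell\to\infty$,

$$\boxed{\ \inf_{\hat M}\,\sup\Big|\frac{\hat M}{M}-1\Big|\sim\frac{\beta\,\ell^2}{\pi^2\Omega^2},\qquad \inf_{\hat d}\,\sup|\hat d-d|\sim\frac{\beta\,\ell}{\pi\Omega}.\ } \tag{6}$$

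The infima are over all estimators, linear or not. Part (c) shows that the logarithmic window in (a) has the shortest possible order.

In the proofs, $C$ and the implied constants may depend on $\delta$, $\kappa$, $\chi$ and the orders of derivatives and moments. They never depend on $k$, $\varepsilon$ or the network.

### A. The filter

**Lemma 1.** *The kernel $\varphi$ is a Schwartz function whose Fourier transform vanishes for $|\omega|\ge1$. For integers $j,m\ge0$:*

*(i) $\int\varphi=1$, $\int t\varphi=k$, $\int|\varphi|\to1$ as $k\to\infty$, and $\int|t-k|^m|\varphi^{(j)}|\le Ck^{(m-j)/2}$.*

*(ii) For $t\le0$, $|t^m\varphi^{(j)}(t)|\le Ck^me^{-(\pi/2-3.5\delta)k}$.*

*(iii) For each $H$ there is a $K$ such that $|t^m\varphi^{(j)}(t)|\le Ck^me^{-Hk}$ for $|t|\ge Kk$.*

*Proof.* The two moments follow from $W(0)=1$ and $W'(0)=-k$. The rescaled kernel $\sqrt k\,\varphi(k+\sqrt k\,u)$ has Fourier transform $e^{J(\xi)}$ for $|\xi|<\sqrt k$, and zero elsewhere, where

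$$J=4\ln\cosh\eta-\delta k\eta^2-ik(\eta-\tanh\eta),\qquad \tanh\eta=\xi/\sqrt k.$$

Let $X=\sqrt k|\eta|$, so that $X\ge\max(|\eta|,|\xi|)$. Since $d/d\xi=k^{-1/2}\cosh^2\!\eta\;d/d\eta$, every derivative of $J$ of positive order is at most $Ce^{CX}$ in modulus. Hence $e^J$ and each of its derivatives are bounded by

$$Ce^{CX-\delta X^2}\le C'e^{-\delta\xi^2/2},$$

and they vanish as $|\xi|\to\sqrt k$. The rescaled kernels are therefore bounded in Schwartz space. Also $e^J\to e^{-\delta\xi^2}$ pointwise, so they converge in $L^1$ to a Gaussian density. This proves (i).

Next move the contour in (4) to $\zeta=x+i\eta$, with $|x|<\pi/2$ fixed. The Gaussian decay in $\eta$ permits the shift. Integrate by parts $m$ times in $s$, using $d/ds=\cos^2\!\zeta\;d/d\zeta$, to obtain

$$|t^m\varphi^{(j)}(t)|\le Ck^m\int\exp\Big[C|\eta|+k(\delta x^2-x-\delta\eta^2)+\frac{t\sin2x}{\cos2x+\cosh2\eta}\Big]d\eta.$$

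The choice $x=\pi/2-\delta$ gives (ii). The choice $x=-(\pi/4)\operatorname{sign}t$ gives (iii), because $\min_\eta(\delta\eta^2/2+K/\cosh2\eta)\to\infty$ as $K\to\infty$. ∎

### B. The transient

Let $r=(M/\Delta P)\dot y$ be the normalized noise-free slope. Put

$$\bar g=\sum_i g_i/M,\qquad \Gamma(t)=\int_0^t(t-u)\bar g(u)\,du,\qquad \rho=\alpha+\sqrt\beta,$$

and write $E_j=\sum_{i\ge j}(\rho t)^i/i!$. The next lemma holds for all parameter values. It starts from the inertia-weighted modal decomposition used in [11], but does not assume proportional machine parameters.

**Lemma 2.** *For $t\ge0$,*

$$r=1-dt+\tfrac12d^2t^2-\Gamma+r_e+r_o+R_1+R_2''. \tag{7}$$

*Here $r_e$ is a finite combination of terms $\cos\omega t$, and $r_o$ is a finite combination of terms $\sin\omega t$ and $t\cos\omega t$, all with $\omega\ge1$. Moreover, $R_2(0)=R_2'(0)=0$ and*

$$|r_e|\le\chi^2,\qquad |r_o-dt|\le\alpha N^2t,$$

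$$|R_1|\le(1+\chi)\rho^2t+NE_3,\qquad |R_2|\le2\chi NE_2.$$

*Proof.* Use the inner product $\langle x,x'\rangle=\sum m_ix_ix_i'/M$, for which $A$ is self-adjoint. Put

$$b_i=Mp_i/m_i,\quad c_i=Mq_i/m_i,\quad B=\operatorname{diag}(d_i/m_i),\quad G=\operatorname{diag}(g_i/m_i).$$

The vectors $b-\mathbf1$ and $c-\mathbf1$ are orthogonal to $\mathbf1$ and have norm at most $\chi$. Let $U(t)=\cos(\sqrt A\,t)$ and $v=-M\dot f/\Delta P$. Then $r=\langle c,v\rangle$, and (1) becomes

$$v=Ub-U*(Bv+G*v).$$

Define $v_0=Ub$, $v_1=-U*(Bv_0)$ and $e=v-v_0-v_1$. Then $e=-U*F$, where $F=B(v-v_0)+G*v$. Since $\|U\|\le1$ and $\alpha\rho+\beta\le\rho^2$, Gronwall's inequality and substitution give

$$\|v\|\le Ne^{\rho t},\qquad \|v-v_0\|\le NE_1,\qquad \|e\|\le\int_0^t\|F\|\le NE_2.$$

Expansion in eigenvectors of $A$ gives $\langle c,v_0\rangle=1+r_e$. It also expresses $\langle c,v_1\rangle$ through the convolutions

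$$\cos\omega t*\cos\omega't=\frac{\omega\sin\omega t-\omega'\sin\omega't}{\omega^2-\omega'^2},$$

with the limit taken when $\omega=\omega'$. The term $\omega=\omega'=0$ contributes $-dt$, and the others form $r_o$. The stated bounds on $r_e$ and $r_o-dt$ follow from $\|U\|\le1$.

It remains to treat $\langle c,e\rangle=\langle\mathbf1,e\rangle+\langle c-\mathbf1,e\rangle$. We have $\langle\mathbf1,e\rangle=-\int_0^t\langle\mathbf1,F\rangle$ and

$$F=Bv_1+G*v_0+F_3,\qquad F_3=Be+G*(v-v_0),\qquad \int_0^t\|F_3\|\le NE_3.$$

Condition 1 gives $\int_0^tv_0=t\mathbf1+z$ with $\|z\|\le\chi$. It also gives $\|U*t\|\le t$ on $\mathbf1^\perp$. Consequently

$$\Big|\int_0^t\langle\mathbf1,G*v_0\rangle-\Gamma\Big|\le\beta\chi t,$$

$$\Big|\int_0^t\langle\mathbf1,Bv_1\rangle+\frac{d^2t^2}2\Big|=\Big|\langle B\mathbf1,U*(tB\mathbf1+Bz)\rangle-\frac{d^2t^2}2\Big|\le\alpha^2(1+\chi)t.$$

Thus $\langle\mathbf1,e\rangle=d^2t^2/2-\Gamma+R_1$, with the stated bound.

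Finally, $e+A\iint e=-\int F$, where all integrals start at zero. Hence

$$R_2:=\Big\langle c-\mathbf1,\iint e\Big\rangle=-\Big\langle A^{-1}(c-\mathbf1),\,e+\int F\Big\rangle$$

satisfies $|R_2|\le2\chi NE_2$. ∎

### C. Proof of (a)

Take $K$ from Lemma 1(iii) with $H=2\pi/\kappa$, so that $e^{-Hk}\le\varepsilon^4$. All boundary terms at $\pm T$ and all tails beyond $\pm T$ below are then $O(\varepsilon^3)$.

Put $z_j=MZ_j/\Delta P$. Integration by parts and Lemma 1(i) give

$$z_j=\int_{-T}^T\varphi^{(j)}(t)\,r(|t|)\,dt+O(\sigma k^{-(j+1)/2})+O(\varepsilon^3).$$

Insert (7) and consider the terms in turn.

*Oscillations.* The function $\varphi^{(j)}$ annihilates $r_e(t)$ and $r_o(t)$ on the whole line, because its transform and the derivative of that transform vanish for $|\omega|\ge1$. The term $r_e$ is even. Replacing $|t|$ by $t$ in the odd term $r_o-dt$ costs, by Lemma 1(ii), at most

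$$2\alpha N^2\int_{t<0}|t\varphi^{(j)}|\le C\alpha e^{-\ell}k^3e^{-\delta k/2}=O(\beta).$$

*Remainders.* By (3), $\rho^2=O(\beta)$ and $\rho T^2\to0$. Hence $|R_1|\le C\beta t$ and $|R_2|\le C\beta t^2$ on $[0,T]$. Integrate the $R_2''$ term by parts twice. Lemma 1(i) then bounds both contributions by $C\beta k^{1-j/2}$.

*Trend.* What remains is $r_s(t)=1-dt+d^2t^2/2-\Gamma(|t|)$. It is continuously differentiable, with $|r_s''|\le C\beta$ almost everywhere. Taylor's formula at $k$ and Lemma 1(i) give

$$\int\varphi\,r_s=r_s(k)+O(\beta k),\qquad \int\varphi'r_s=-r_s'(k)+O(\beta\sqrt k).$$

Since $\sigma=o(\beta k^2)$, we obtain $z_0=r_s(k)+o(\beta k^2)$ and $z_1=-r_s'(k)+o(\beta k)$. Therefore

$$\frac{z_1}{z_0}=d+\int_0^k\bar g\,dt+o(\beta k),\qquad z_0+kz_1=1-\frac{d^2k^2}2+\int_0^kt\,\bar g\,dt+o(\beta k^2).$$

Substitution in (5) yields

$$\hat d-d=\int_0^k(\bar g-\beta_0)\,dt+o(\beta k),\qquad \frac{\hat M}M-1=-\int_0^kt(\bar g-\beta_0)\,dt+o(\beta k^2).$$

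Part (a) follows from $|\bar g-\beta_0|\le\beta/2$. ∎

### D. Networks with identical records

We use star networks, whose admittances add as in Foster's synthesis [12]. Consider an ungoverned machine of inertia $m$ and damping $ma$, joined to a hub by a line of stiffness $m\lambda$. Its admittance, meaning power drawn per unit of hub frequency, is $mY$ with

$$Y(s)=\frac{\lambda(s+a)}{s^2+as+\lambda}.$$

Write $\psi_{a,\lambda}$ for the impulse response of $Y$. Then $\psi_{0,\lambda}=\lambda\cos\sqrt\lambda\,t$. For $a>0$ and $\lambda=\nu^2+a^2/4$,

$$\psi_{a,\lambda}(t)=\frac{\lambda^2}\nu\int_t^\infty e^{-au/2}\sin\nu u\,du,\qquad \int_0^\infty\psi_{a,\lambda}=a,\qquad \int_0^\infty t\psi_{a,\lambda}=\frac{a^2}\lambda-1. \tag{8}$$

**Lemma 3.** *Let $\mu$ be a finitely supported signed measure on $\{0\le a\le\alpha,\ \lambda\ge1\}$ with total variation $\|\mu\|\le\chi^2$. Suppose that $\Psi=\int\psi_{a,\lambda}\,d\mu$ satisfies $|\Psi|\le\beta$ on $[0,T]$, where $T\le\infty$. Then two admissible networks have the same noise-free record on $[0,T]$. Their inertias lie in $[1,1+\|\mu\|]$ and differ by $\int d\mu$. Their total dampings differ by $\int a\,d\mu$.*

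*Proof.* Give each network a hub of inertia 1 and damping $\alpha$, and place the outage and the meter there. Attach one machine for each positive atom of $\mu$ to network I, and one for each negative atom to network II. The inertia of each is the absolute weight of its atom. Write $\Psi=\Psi^+-\Psi^-$ for the positive and negative parts. Choose the hub governors

$$g_{\rm I}=\frac{\beta_-\Psi^++\beta_+\Psi^-}\beta,\qquad g_{\rm II}=\frac{\beta_+\Psi^++\beta_-\Psi^-}\beta$$

on $[0,T]$, and zero afterwards. Both take values in $[\beta_-,\beta_+]$, and $g_{\rm II}-g_{\rm I}=\Psi$ on $[0,T]$. The two hubs thus obey the same Volterra equation on $[0,T]$.

Deleting the hub row and column from the symmetrized $A$ leaves $\operatorname{diag}(\lambda)$, so Cauchy interlacing gives condition 1. Condition 4 reads $M\le1+\chi^2$. ∎

**Proof of (b).** Fix $\delta$ and now set

$$k=\frac{\ell}{\pi/2+4\delta},\qquad \theta=\frac\alpha4,\qquad \Lambda=e^{k(\pi/2+\delta\pi^2/4)}.$$

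Since $\Lambda\le(\alpha/\beta)e^{-1.5\delta k}$ and $\alpha^2=O(\beta)$,

$$\theta\Lambda+\beta\Lambda/\theta=O(e^{-1.5\delta k}). \tag{9}$$

*Step 1: represent $\varphi$ by swing frequencies.* The function $W$ is analytic in the left half-plane, continuous up to its boundary, and $O(|s|^{-4})$ at infinity. For $t\ge0$, the integral of $We^{st}$ along the left side of the imaginary axis is therefore zero. Comparison with (4) gives

$$\varphi(t)=\int_1^\infty(P\cos\nu t+Q\sin\nu t)\,d\nu\quad(t\ge0),\qquad P-iQ=-W(i\nu-0)/\pi.$$

On this side of the cut, $\zeta=-\pi/2+i\eta$ with $\nu=\coth\eta$, and

$$|W|=\Lambda(\nu^2-1)^{-2}e^{-\delta k\eta^2}.$$

Differentiation with $d/ds=\cos^2\!\zeta\;d/d\zeta$ shows that the $m$th derivatives of $P$ and $Q$ are $O(k^m\Lambda\nu^{-4})$ and vanish at $\nu=1$.

Note that $\int P=\varphi(0)$. Fix a smooth function $P_0$ of integral 1 supported in $[2,3]$, with cosine transform $\varphi_0$. Put

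$$R(\nu)=\int_1^\nu\big(P-\varphi(0)P_0\big)=O(\Lambda\nu^{-3}),\qquad S_X(t)=\int_1^\infty X(\nu)\sin\nu t\,d\nu.$$

Integration by parts shows that $tS_R$ is the cosine transform of $P-\varphi(0)P_0$. Hence, for $t\ge0$,

$$\varphi=\varphi(0)\varphi_0+S_Q+tS_R,\qquad |tS_R|\le Ck^5\Lambda(1+t)^{-5}.$$

*Step 2: produce the factor $t$ with two damping rates.* Define

$$h=e^{-\theta t}S_{Q+R/\theta}-e^{-2\theta t}S_{R/\theta}=e^{-\theta t}\Big[S_Q+\frac{1-e^{-\theta t}}\theta S_R\Big].$$

Since $|(1-e^{-\theta t})/\theta-t|\le\theta t^2/2$,

$$|h-\varphi|\le\theta t|\varphi|+|\varphi(0)\varphi_0|+\tfrac12\theta t\,|tS_R|.$$

Lemma 1 and (9) now give

$$\int_0^\infty(1+t)^2|h-\varphi|\,dt\le C\big(\theta k^3+|\varphi(0)|+\theta k^5\Lambda\big)\to0. \tag{10}$$

*Step 3: assign the inertias.* Let $\mu$ have density $(\nu/\lambda^2)(Q+R/\theta)$ in $\nu\ge1$ at $a=2\theta$, and density $-(\nu/\lambda^2)R/\theta$ at $a=4\theta$. In each case $\lambda=\nu^2+a^2/4$. Then $\|\mu\|=O(\Lambda/\theta)$, and (8) gives $\Psi(t)=\int_t^\infty h$. By (10) and Lemma 1,

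$$\sup|\Psi|\le1+o(1),\qquad \int_0^\infty|\Psi|=O(k),$$

$$\int_0^\infty\Psi=k+o(1),\qquad \int_0^\infty t\Psi=\frac{k^2}2+O(k).$$

The moment identities in (8), with $\theta^2\|\mu\|\to0$, then give

$$\int a\,d\mu=k+o(1),\qquad \int d\mu=-\frac{k^2}2+O(k).$$

For fixed $\varepsilon$, $\psi_{a,\lambda}$ is continuous in $\nu$ in the norm $\sup_te^{\theta t/2}|\cdot|$. That norm is $O(\lambda)$, and $\int\lambda\,d|\mu|<\infty$. We may therefore replace $\mu$ by a finite Riemann sum while keeping all these estimates.

Multiply $\mu$ by $\beta/\max(1,\sup|\Psi|)$. Its total variation then tends to zero by (9), so Lemma 3 applies with $T=\infty$. The inertias are $1+o(1)$ and differ by $(1+o(1))\beta k^2/2$. The damping rates differ by $(1+o(1))\beta k$. Letting $\delta\to0$ slowly gives the constants in (b).

Each hub governor has $L^1$ norm $O(\beta k)=o(\alpha)$, and the other machines are damped and ungoverned. Every machine is thus strictly passive, so both networks are stable. ∎

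**Proof of (c).** Let $n=\lfloor\frac12\ln(1/\varepsilon)\rfloor$. Let $\lambda_0,\dots,\lambda_n$ be the extreme points in $[1,2]$ of the Chebyshev polynomial $T_n(2\lambda-3)$. Let $\mu_j$ be the Lagrange weights that extrapolate polynomials of degree at most $n$ from these points to $\lambda=0$. Their signs alternate, so

$$\sum\mu_j=1,\qquad \sum|\mu_j|=T_n(3)\le6^n.$$

The weights annihilate $\lambda,\dots,\lambda^n$. For $0\le t\le n/20$, Taylor's theorem therefore gives

$$\Big|\sum\mu_j\lambda_j\cos\sqrt{\lambda_j}\,t\Big|\le\frac{2\cdot6^n(2t^2)^n}{(2n)!}\le2\Big(\frac{3e^2t^2}{n^2}\Big)^n\le2\cdot18^{-n}=o(\varepsilon).$$

For small $\varepsilon$ we have $T\le n/20$, and $\varepsilon6^n\to0$. Lemma 3 thus applies to atoms of weight $\varepsilon\mu_j$ at $(0,\lambda_j)$. It gives equal records for two inertias that are $1+o(1)$ and differ by $\varepsilon$. ∎

## IV. DISCUSSION

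The optimal inertia error (6) has order $\varepsilon^2\ln^2(1/\varepsilon)$. The established single-record methods have larger worst-case errors on the same class.

*Largest filtered slope* [1]. Take two undamped, ungoverned machines with $m_2=\chi^2m_1$, and put the outage and the meter at the first. Then $r=1+\chi^2\cos\omega t$, where $\omega\ge1$ is arbitrary. After a fixed filter $H$ with $H(0)=1$, the steady peak is $1+\chi^2|H(i\omega)|$. This bias does not vanish with $\varepsilon$. The lowest WECC mode, near 0.25 Hz [13], lies inside the passband of a 0.5 Hz filter.

*Window slopes and fixed-degree polynomial fits* [2]–[4]. On a window starting at the onset, these have the form $T^{-2}\int_0^TV(t/T)y(t)\,dt$, where $V$ is a fixed piecewise polynomial plus point masses. On the two-machine example their relative slope error is $\chi^2F(\omega T)$, with

$$F(x)=x^{-1}\int_0^1V(u)\sin xu\,du.$$

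This is a nonzero finite sum of inverse powers of $x$ times trigonometric sums. The worst error is therefore at least a constant times $(1+T)^{-m}$, where $x^{-m}$ is the leading power.

On a single undamped machine, a governor changes the estimate to first order by

$$-T^2\int_0^1\bar g(Tu)V_3(u)\,du,\qquad V_3(u)=\tfrac12\int_u^1V(w)(w-u)^2dw\not\equiv0.$$

Choosing $\bar g$ on a set where $V_3$ has one sign gives an error of order $\min(\beta T^2,1)$. No choice of $T$ can thus beat order $\varepsilon^{2m/(m+2)}$. This is $\varepsilon^{2/3}$ for a two-point slope and $\varepsilon$ for a least-squares polynomial with intercept.

*Inflection points* [5]. Foster's synthesis gives a three-machine star with $r=1+\frac12\chi^2(\cos t+\cos2t)$. Its record has consecutive inflection points at $t=\arccos(-1/4)$ and $t=\pi$. The second lies on the center-of-inertia ramp and the first does not. The chord through them has a bias independent of $\varepsilon$.

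Part (b) identifies a source of error that is absent from the budget in [1] and that better instruments cannot remove. A version of it holds for every $\varepsilon\le\chi$. Lemma 3, applied to one atom of weight $\beta$ at $(0,1)$, shows that no estimator can guarantee a relative error below $\varepsilon^2/(2+\varepsilon^2)$. For the illustrative values $\Omega=2\pi(0.25)\ \mathrm{s}^{-1}$ and $\beta=0.1\ \mathrm{s}^{-2}$, this floor is about 2%.

Several limitations should be noted. Equation (6) is asymptotic. The values just used give $\varepsilon\approx0.2$, for which (6) is not a certified numerical bound. The model is linear and omits deadbands and line losses. The onset time and $\Delta P$ are assumed known, and a relative error in $\Delta P$ passes directly to $\hat M$.

## V. CONCLUSION

The best attainable accuracy for inertia and damping from one frequency transient has been determined, including the leading constants, in the limit of slow controls and small noise. Two filtered integrals of the record attain both limits without knowledge of the network beyond conditions 1–4. The window they need has the shortest possible order.

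Recomputing the inertia–load relation of [1] with this estimator requires the event records and remains to be done. Exact constants for faster controls and larger noise also remain open.
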